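# Smoothed Condition of Conic Feasibility: A Convex-Slicing Viewpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of solving a conic feasibility problem is controlled by the distance $\rho(A)$ from its data to the ill-posed set. Smoothed analyses of this distance are available for linear programming. For general cones, including the semidefinite cone, an average-case analysis is known, and Bürgisser and Cucker list its smoothed counterpart as an open problem. We solve this problem for all closed convex cones. If an arbitrary $m\times n$ matrix is perturbed by Gaussian noise of variance $\sigma^2$, then $\mathbb P[\rho(A)\le\varepsilon]\le60\sqrt{\max(m,n)}\,\varepsilon/\sigma$. This bound and the resulting tail bound for Renegar's condition number are optimal up to a constant factor for square matrices. They have the same order as the bounds for matrix inversion, and they are new even for linear programming. We also show that a uniformly random subspace in any ball of radius $\sigma$ in a Grassmannian of $\mathbb R^N$ has Grassmann condition number at least $t$ with probability at most $17N^{5/2}/(\sigma t)$.

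**Index Terms.** Condition number, conic programming, Grassmann manifold, robustness, smoothed analysis.

## I. Introduction

Conic feasibility is the basic decision problem of convex optimization. Given a closed convex cone $C\subseteq\mathbb R^n$ and an $m\times n$ matrix $A$, one asks whether
$$Ax=0\quad\text{for some }x\in C\setminus\{0\}.\tag{1}$$
The main cases are:

- the nonnegative orthant, which gives linear programming;
- products of Lorentz cones, which give second-order cone programming;
- the cone of positive semidefinite matrices, which gives semidefinite programming.

Renegar [2] measured the difficulty of an instance by its inverse relative distance to the ill-posed instances. The logarithm of this condition number governs the iteration count of interior-point methods [3]. The condition number is unbounded in the worst case, so Spielman and Teng's smoothed analysis [4] is a natural way to study it: an adversary chooses the instance, and small random noise is then added.

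For linear programming, such analyses were given by Dunagan, Spielman and Teng [5] and by Bürgisser and Amelunxen [6]. Both use the fact that the problem consists of separate linear inequalities. Amelunxen and Bürgisser [7] treated general cones through a tube formula on the Grassmann manifold, but only for a uniformly random subspace. The smoothed version is Problem P.6 in the monograph of Bürgisser and Cucker [9]; see [10] for a first step. To our knowledge, no polynomial smoothed bound has been published for general cones or for the semidefinite cone.

Our starting point is the work of Liu, Jin and Gu [1] on sparse recovery. They identify an instance with a point of the Grassmannian and its robustness with the distance to the boundary of the good set. They then prove that this boundary is negligible without describing it. Their argument finds a chart in which failure is monotone in a single column.

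We apply this idea to conic feasibility, where the dependence on one column is convex, in every basis. This makes the argument quantitative and gives the following results.

1. **An optimal Gaussian bound.** Up to a constant, every conic feasibility problem obeys the smoothed condition bound of a linear system of the same size (Theorems 2 and 3).
2. **Other perturbations.** Polynomial bounds hold for independent entries with bounded densities (Theorem 4) and for uniform perturbations on the Grassmannian (Theorem 5).
3. **Complexity consequences.** We obtain smoothed iteration bounds for semidefinite feasibility. We also prove, for all self-dual cones, an average-case bound that was conditional on a conjecture in [7] for the semidefinite cone.

Section II fixes the model. Section III contains the main theorem, and Section IV treats other noise models. Applications are in Section V, and Section VI discusses earlier results and the origin of our tools. Section VII concludes. The longer proofs are in the appendices.

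## II. Problem Setup and Key Definitions

Throughout, $m,n\ge1$, $N=m+n$ and $d=\max(m,n)$. Vectors carry the Euclidean norm and matrices the spectral norm. We write $\gamma$ for the standard Gaussian measure and $G$ for an $m\times n$ matrix of independent standard Gaussians. For a set $Q$, put $Q_\tau=\{g:\operatorname{dist}(g,Q)\le\tau\}$. The distance to the empty set is infinite.

### A. Basic Model

Fix a closed convex cone $K\subseteq\mathbb R^n\times\mathbb R^m$, with polar $K^\circ=\{u:\langle u,k\rangle\le0\ \forall k\in K\}$. No regularity is assumed. The graph of $A$ and its orthogonal complement are
$$\Gamma(A)=\{(x,Ax)\},\qquad\Gamma(A)^\perp=\{(-A^\top y,y)\}.$$

**Definition 1.** The primal feasible, dual feasible and ill-posed sets are
$$\Omega=\{A:\Gamma(A)\cap K\ne\{0\}\},\quad\Omega^*=\{A:\Gamma(A)^\perp\cap K^\circ\ne\{0\}\},\quad\Sigma=\Omega\cap\Omega^*.$$
The distance to ill-posedness is $\rho(A)=\operatorname{dist}(A,\Sigma)$, and Renegar's condition number is $\mathcal R(A)=\|A\|/\rho(A)$.

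All three sets are closed, by compactness of the unit sphere. The choice $K=C\times\{0\}$ gives (1), and $K=C\times D$ gives the system $x\in C\setminus\{0\}$, $Ax\in D$. If $m=n$ and $K=\mathbb R^n\times\{0\}$, then $\rho$ is the least singular value and $\mathcal R$ is the usual matrix condition number.

Put $p(A)=\operatorname{dist}(A,\Omega)$ and $p^*(A)=\operatorname{dist}(A,\Omega^*)$. Since $\rho\ge\max(p,p^*)$,
$$\{\rho\le\varepsilon\}\subseteq\Sigma\cup\{0<p\le\varepsilon\}\cup\{0<p^*\le\varepsilon\}.\tag{2}$$
Dual feasibility of $A$ is primal feasibility of $-A^\top$ for the cone $K^\circ$ with its two factors exchanged. Every bound for $p$ therefore gives one for $p^*$, with $m$ and $n$ interchanged.

### B. The Grassmann Condition Number

Equip the manifold $G_n(\mathbb R^N)$ of $n$-dimensional subspaces with Haar measure and the metric $\operatorname{dist}(W,W')=\|P_W-P_{W'}\|$. Here $P_W$ is the orthogonal projection onto $W$. Define $\Omega,\Omega^*,\Sigma,p,p^*$ as above, with $W$ in place of $\Gamma(A)$. The analogue of (2) holds.

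**Definition 2** ([8])**.** The Grassmann condition number is $\mathcal C(W)=1/\operatorname{dist}(W,\Sigma)$.

## III. The Relationship between Exact and Robust Feasibility

### A. The Ill-Posed Set Is Negligible

For a unit vector $v\in\mathbb R^n$, write $A=B+(Av)v^\top$ with $B=A(I-vv^\top)$. We regard $Av$ as a column and let it vary with $B$ fixed. The resulting *slice* of the feasible set is
$$S_v(B)=\{g\in\mathbb R^m:B+gv^\top\in\Omega\}.$$

**Lemma 1.** *Every slice is a union of two closed convex sets, possibly empty. If $0<p(A)\le\varepsilon$, there is a unit vector $x$ such that*
$$0<\operatorname{dist}(Av,S_v(B))\le\frac{\varepsilon}{|\langle v,x\rangle|}\qquad\text{whenever }\langle v,x\rangle\ne0.\tag{3}$$

*Proof.* If some nonzero $x\perp v$ has $(x,Bx)\in K$, the slice is $\mathbb R^m$. Otherwise every solution can be scaled so that $\langle v,x\rangle=\pm1$. The slice is then the union of the two convex sets
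$$\{\pm(z-Bx):(x,z)\in K,\ \langle v,x\rangle=\pm1\}.$$
The slice is closed, so both sets may be replaced by their closures.

For (3), take $A'\in\Omega$ with $\|A'-A\|\le\varepsilon$ and a unit $x$ with $(x,A'x)\in K$. Put $g=Av+(A'-A)x/\langle v,x\rangle$. Then $(B+gv^\top)x=A'x$, so $g\in S_v(B)$. The distance in (3) is positive because $A\notin\Omega$. ∎

The qualitative consequence is known for regular cones [7]. We need it in general.

**Theorem 1.** *The set $\Sigma$ contains $\partial\Omega$ and has measure zero.*

*Proof.* See Appendix A. ∎

In particular, no perturbation of norm less than $\rho(A)$ changes the answer to the feasibility problem.

### B. The Quantitative Version

**Theorem 2.** *Let $A=\bar A+\sigma G$, where $\bar A$ is arbitrary and $\sigma>0$. For every closed convex cone $K$ and every $\varepsilon>0$,*
$$\mathbb P[0<p(A)\le\varepsilon]\le30\max\{\sqrt n,(mn)^{1/4}\}\,\frac\varepsilon\sigma,\tag{4}$$
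$$\mathbb P[\rho(A)\le\varepsilon]\le60\sqrt d\,\frac\varepsilon\sigma.\tag{5}$$

*Proof.* See Appendix B. ∎

The proof has three steps. A random $v$ costs a factor $\sqrt n$ in (3). One could now estimate each slice separately, but a convex set in $\mathbb R^m$ can have Gaussian perimeter of order $m^{1/4}$ [14], [15]. That route gives only $d^{3/4}$.

Instead, we cover almost all of the neighborhood of a slice by a dilate of the slice. Finally, we average over slices before estimating the measure gained by dilation. The average gain is the change in the probability of $\Omega$ when one random direction of the noise is shrunk. This change is small, because such a modification is hard to detect when the direction is unknown.

The bound (5) is uniform in $\bar A$. This lets us include the random factor $\|A\|$ without a logarithmic loss.

**Theorem 3.** *In the setting of Theorem 2, let $M=66\sqrt d\,(\|\bar A\|/\sigma+8\sqrt d)$. Then, for all $t>0$,*
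$$\mathbb P[\mathcal R(A)\ge t]\le M/t,\qquad\mathbb E\ln\mathcal R(A)\le\ln M+1.$$

*Proof.* See Appendix C. ∎

### C. Optimality

**Proposition 1.** *Let $m=n=d$, $K=e_1^\perp\times\mathbb Re_1$ and $\bar A=ae_1e_1^\top$. For fixed $s\in(0,1]$, as $d\to\infty$ and uniformly in $a\ge0$ and $\sigma>0$,*
$$\mathbb P\Big[\rho(A)\le\frac{s\sigma}{\sqrt d}\Big]\ge\frac s2-o(1),\qquad\mathbb P\Big[\mathcal R(A)\ge\frac{\sqrt d\,(a/\sigma+\sqrt d)}{2s}\Big]\ge\frac s4-o(1).$$

*Proof.* Both $\Omega$ and $\Omega^*$ consist of the matrices whose lower right $(d-1)\times(d-1)$ block is singular. Thus $\rho(A)$ is the least singular value of that block. By Edelman's limit law [13],
$$\mathbb P[\rho(A)\le s\sigma/\sqrt d]\to1-e^{-s-s^2/2}\ge s/2.$$
The first column is independent of the block. With probability $1/2-o(1)$, its first entry is at least $a$ and the remaining entries have squared norm at least $\sigma^2d/2$. On this event $\|A\|\ge(a+\sigma\sqrt d)/2$. ∎

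So (5) and Theorem 3 have the correct order in $d$, for every ratio $\|\bar A\|/\sigma$.

## IV. Other Perturbation Models

The first extension uses only coordinate slices. Its proof is a convex analogue of the rectangle count in [1, Section III-B].

**Theorem 4.** *If the entries of $A$ are independent, with densities bounded by $\phi$, then*
$$\mathbb P[\rho(A)\le\varepsilon]\le4mn(\sqrt m+\sqrt n)\,\phi\,\varepsilon.$$

*Proof.* For a closed convex $Q\subseteq\mathbb R^m$, put $Q^0=Q$ and $Q^i=Q^{i-1}+[-\tau,\tau]e_i$. Then $Q_\tau\subseteq Q^m$. By convexity, $Q^i\setminus Q^{i-1}$ meets each line parallel to $e_i$ in length at most $2\tau$. A given column of $A$ therefore lies in $Q_\tau\setminus Q$ with probability at most $2m\tau\phi$.

The vector $x$ in Lemma 1 has some coordinate with $|x_j|\ge n^{-1/2}$. Take $\tau=\sqrt n\,\varepsilon$, condition on the other columns, and sum over $j$ and the two convex pieces of $S_{e_j}$. This gives $\mathbb P[0<p\le\varepsilon]\le4mn^{3/2}\phi\varepsilon$. Duality, (2) and Theorem 1 finish the proof. ∎

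The second extension is intrinsic to the Grassmannian.

**Theorem 5.** *Let $K\subseteq\mathbb R^N$ be any closed convex cone, and let $t>0$.*

*(a) Let $W$ be uniform in the ball of radius $\sigma\in(0,1)$ about any $W_0\in G_n(\mathbb R^N)$. Then*
$$\mathbb P[\mathcal C(W)\ge t]\le\frac{17N^{5/2}}{\sigma t},\qquad\mathbb E\ln\mathcal C(W)\le\frac52\ln N+\ln\frac1\sigma+4.$$

*(b) Let $W$ be uniform in $G_n(\mathbb R^N)$. Then*
$$\mathbb P[\mathcal C(W)\ge t]\le\frac{192\sqrt{mn}}t,\qquad\mathbb E\ln\mathcal C(W)\le\ln N+6.$$

*Proof.* See Appendix D. ∎

*Remark 1.* For problem (1) with a regular cone, the Grassmann condition number of $\ker A$ is at most $\mathcal R(A)$ [8]. Theorems 3 and 5 thus give its smoothed analysis in both the Gaussian and the uniform model.

## V. Applications

### A. Conic Programs

Let $C,D$ be closed convex cones, and consider
$$\min\ \langle c,x\rangle\quad\text{subject to}\quad b-Ax\in D,\ x\in C.$$
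Let $\rho_P$ be the distance from $[-A,\,b]$ to the boundary of the set of primal feasible data. Define $\rho_D$ in the same way for the dual program.

**Corollary 1.** *If arbitrary data $(A,b,c)$ are perturbed entrywise by independent $\mathcal N(0,\sigma^2)$ variables, then*
$$\mathbb P[\min(\rho_P,\rho_D)\le\varepsilon]\le120\sqrt{d+1}\,\varepsilon/\sigma.$$

*Proof.* Use the cone $K=(C\times\mathbb R_+)\times D$. Feasible data $[-A,\,b]$ lie in $\Omega$. For infeasible data, $b\notin AC+D$. Separation then gives $y\ne0$ with
$$\langle y,Ax+z\rangle\le0\le\langle y,b\rangle\qquad(x\in C,\ z\in D),$$
which says that $[-A,\,b]\in\Omega^*$. The boundary of the feasible data is therefore contained in $\Sigma$, and (5) applies. The dual constraints have the same form. ∎

For a self-scaled cone with barrier parameter $\vartheta$, the interior-point method of [3] decides (1) in $O(\sqrt\vartheta\ln(\vartheta\mathcal R(A)))$ iterations. Combining this with Theorem 3 gives the following bound.

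**Corollary 2.** *If $m<n$, $\|\bar A\|\le1$ and $\sigma\le1$, the expected number of iterations on $\bar A+\sigma G$ is $O(\sqrt\vartheta\ln(\vartheta n/\sigma))$. For $k\times k$ semidefinite feasibility it is $O(\sqrt k\ln(k/\sigma))$.*

### B. Self-Dual Cones

**Corollary 3.** *If $K^\circ=-K$ and $W$ is uniform in $G_n(\mathbb R^N)$, then $\mathbb E\ln\mathcal C(W)\le\ln\min(m,n)+O(1)$, with an absolute constant.*

*Proof.* By duality we may assume $n\le m$. For a uniform unit vector $u$, Moreau's identity gives $\operatorname{dist}(u,K)^2+\operatorname{dist}(u,-K)^2=1$. The two terms have the same law, so $1/\sqrt2$ is a median of $\operatorname{dist}(u,K)$. Concentration on the sphere gives $\mathbb P[\operatorname{dist}(u,K)<0.6]\le2e^{-cN}$ for an absolute $c>0$.

Apply this to a $0.1$-net of size at most $21^n$ in the unit sphere of $W$. If $n\le c'N$ for a small absolute $c'$, then with probability at least $1-2e^{-cN/2}$ that sphere stays at distance at least $1/2$ from $K$. On this event $\mathcal C(W)\le2$. By Theorem 5(b),
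$$\mathbb E\ln\mathcal C(W)\le\ln2+\int_0^\infty\min\{2e^{-cN/2},\,96Ne^{-s}\}\,ds=O(1).$$
If $n>c'N$, Theorem 5(b) gives the claim directly. ∎

## VI. Comparison with Other Works

### A. Smoothed Bounds

For linear programs with $m$ constraints, $n$ variables and normalized data, the analysis in [5] bounds the inverse distance to ill-posedness by order $m^2n^{3/2}/(\sigma^2\delta)$, up to logarithms, with probability $1-\delta$. Corollary 1 gives order $\sqrt{m+n}/(\sigma\delta)$, for all cones.

For matrix inversion, (5) and Theorem 3 recover, with larger constants, the results of Sankar, Spielman and Teng [11] and of Wschebor [12]. The general estimates of [17] depend on the degree of an algebraic hypersurface containing $\Sigma$. That degree can be exponential for the orthant, and a general cone admits no such hypersurface.

### B. Average-Case Bounds

For regular cones, [7] proves $\mathbb P[\mathcal C>t]<6\sqrt{mn}/t$ when $t>N^{3/2}$, and $\mathbb E\ln\mathcal C<1.5\ln N+1.5$. Theorem 5(b) has worse constants, but it holds for every $t$ and lowers the coefficient of $\ln N$ to $1$.

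For the semidefinite cone, [7] derives the conclusion of Corollary 3 from a conjecture on intrinsic volumes. We bypass that conjecture and do not prove it. The high-probability step in our proof is known in spirit: Amelunxen and Lotz [18] used Gordon's inequality to bound the condition number outside an exponentially small set.

### C. Origin of the Tools

Besides the viewpoint of [1], we use four earlier ideas.

- Convexity in a single constraint, combined with Ball's perimeter bound [14], appears for linear programming in [5].
- A random test direction is used for matrix inversion in [11].
- Comparing normal expansion with radial expansion is Nazarov's approach to Gaussian perimeter [15].
- Lemma 3 is the standard second-moment calculation for spiked covariance matrices; see, for example, [16].

The new step is to keep the dilation term with its sign and to average it over slices and directions. This removes the loss $m^{1/4}$ when $m$ and $n$ are comparable.

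## VII. Conclusion

The feasible set of a conic problem has slices made of two convex pieces in every direction. This fact suffices for a smoothed analysis of Renegar's and the Grassmann condition numbers over all closed convex cones. Under Gaussian noise, it gives the optimal order in the size of the problem.

We have not determined the best joint dependence on $m$ and $n$ for very unbalanced matrices. We also do not claim that the exponents in Theorems 4 and 5(a) are optimal.

## Appendix A: Proof of Theorem 1

If every matrix lies in $\Omega\cup\Omega^*$, then $\partial\Omega\subseteq\Sigma$, because both sets are closed.

Suppose instead that some $A$ lies in neither set. The convex cone $K+\Gamma(A)$ has polar $\{0\}$, so it equals $\mathbb R^N$. For $k\in K$, write $-k=k'+u$ with $k'\in K$ and $u\in\Gamma(A)$. Then $k+k'\in K\cap\Gamma(A)=\{0\}$, so $-k\in K$. Hence $K$ is a subspace of dimension $m$. A dimension count now gives $\Omega=\Omega^*$, and again $\partial\Omega\subseteq\Sigma$.

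For the second claim, note that each $A\in\Omega$ has a solution with $x_j=s$, for some index $j$ and sign $s\in\{\pm1\}$. With the other columns fixed, the values of column $j$ that admit such a solution form a convex set. The boundary of a convex set is null. By Fubini's theorem, for almost every $A\in\Omega$ there are $j$ and $s$ for which column $j$ lies in the interior of this set.

For such an $A$ and every sufficiently small $h\in\mathbb R^m$, there is $x$ with $(x,Ax+sh)\in K$. If $(-A^\top y,y)\in K^\circ$, then $s\langle y,h\rangle\le0$ for all these $h$. This forces $y=0$, so $A\notin\Omega^*$. ∎

The graphs $\Gamma(A)$ form a chart of full measure in $G_n(\mathbb R^N)$. Hence $\Sigma$ is null on the Grassmannian as well.

## Appendix B: Proof of Theorem 2

**Lemma 2.** *If $Q$ is a closed convex subset of a Euclidean space and $0<\eta\le\tau\le1$, then*
$$\gamma\big(Q_\tau\setminus(1+\eta)Q\big)\le3\tau^2/\eta.$$

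*Proof.* Take the space to be $\mathbb R^m$. By intersecting with large balls, we may assume that $Q$ is nonempty and compact. Put $Q'=(1+\eta)Q$.

Every $g\notin Q'$ has the form $x+t\nu$, where $x$ is its nearest point in $Q'$, $\nu$ is an outer unit normal at $x$, and $t>0$. The local Steiner formula [19, Section 4.2] provides nonnegative measures $\Theta_j$ on these pairs $(x,\nu)$ such that
$$\int_{\mathbb R^m\setminus Q'}f=\sum_{j=0}^{m-1}\iint_0^\infty f(x+t\nu)\,t^j\,dt\,d\Theta_j(x,\nu)\tag{6}$$
for all measurable $f\ge0$.

Let $h=\langle x,\nu\rangle$, which is the support function of $Q'$ at $\nu$. If $x+t\nu\in Q_\tau$, then
$$h+t\le b(h):=\frac h{1+\eta}+\tau.$$
Along the ray, the Gaussian density is proportional to $e^{-(h+t)^2/2}$. The nondecreasing weight $t^j$ can only reduce the share of mass in an initial segment of the ray. Since $\gamma(\mathbb R^m\setminus Q')\le1$, formula (6) gives
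$$\gamma(Q_\tau\setminus Q')\le\sup_{h\in\mathbb R}\mathbb P[Z\le b(h)\mid Z\ge h],\qquad Z\sim\mathcal N(0,1).$$

Suppose $h\ge0$. The interval $[h,b(h)]$, if nonempty, has length at most $\tau$ and lies in $[0,\tau+\tau/\eta]$. The Gaussian hazard rate at $s\ge0$ is at most $1+s$. The conditional probability is at most the integral of the hazard rate over the interval, and hence at most
$$\tau(1+\tau+\tau/\eta)\le3\tau^2/\eta.$$

Suppose $h<0$, so that $\mathbb P[Z\ge h]\ge1/2$. The Gaussian density $\varphi$ satisfies $|s|\varphi(s)\le1/4$, and therefore
$$\mathbb P[h\le Z\le h/(1+\eta)]\le\tfrac14\ln(1+\eta).$$
The remaining interval has length $\tau$ and mass at most $\tau/2$. The conditional probability is at most $\eta/2+\tau\le3\tau^2/\eta$. ∎

**Lemma 3.** *Let $v$ be a uniform unit vector in $\mathbb R^n$, independent of $G$, and put*
$$G'=G\Big(I-\frac\eta{1+\eta}vv^\top\Big).$$
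*If $0<\eta\le1/4$ and $\eta\sqrt{m/n}\le1/4$, the laws of $G'$ and $G$ are at total variation distance at most $\eta\sqrt{2m/n}$.*

*Proof.* Given $v$, the rows of $G'$ are independent centered Gaussians with covariance $I-\beta vv^\top$, where $\beta=1-(1+\eta)^{-2}\le2\eta$. Let $L_v$ be the likelihood ratio of this law with respect to the law of $G$.

For a single row and covariances $V_1,V_2\preceq I$, the mean product of the two likelihood ratios is
$$\big[\det V_1\,\det V_2\,\det(V_1^{-1}+V_2^{-1}-I)\big]^{-1/2}=\det\big(I-(I-V_1)(I-V_2)\big)^{-1/2}.$$
As $\beta\le1/2$, it follows that
$$\mathbb E_G[L_vL_{v'}]=(1-\beta^2\langle v,v'\rangle^2)^{-m/2}\le\exp(m\beta^2\langle v,v'\rangle^2).$$

For independent uniform $v,v'$, every even moment of $\langle v,v'\rangle$ is at most that of $Z/\sqrt n$. With $s=m\beta^2/n\le1/4$, the mixture $L=\mathbb E_vL_v$ therefore satisfies
$$\mathbb E(L-1)^2\le(1-2s)^{-1/2}-1\le2s.$$
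The total variation distance is $\frac12\mathbb E|L-1|\le\frac12\sqrt{2s}\le\eta\sqrt{2m/n}$. ∎

*Proof of Theorem 2.* By rescaling the second factor of $K$, we may take $\sigma=1$. Set
$$\tau=2\sqrt n\,\varepsilon,\qquad\lambda=\max\{1,(m/n)^{1/4}\},\qquad\eta=\tau/\lambda.$$
The right side of (4) equals $15\tau\lambda$, so we may assume $\tau\lambda\le1/4$. Then $\eta\le\tau\le1/4$ and $\eta\sqrt{m/n}\le\tau\lambda$, and both lemmas apply.

Let $v$ be an independent uniform unit vector. For every fixed unit $x$,
$$\mathbb P\big[|\langle v,x\rangle|\ge1/(2\sqrt n)\big]\ge1/2.\tag{7}$$
For $n\ge3$ this holds because the density of $\langle v,x\rangle$ is at most $\sqrt{n/2\pi}$. The cases $n=1,2$ are immediate.

Put $g=Gv$ and $S=S_v(B)-\bar Av$. Conditionally on $(v,B)$, the set $S$ is fixed and $g$ is standard Gaussian. By (3), (7) and Fubini's theorem,
$$\tfrac12\,\mathbb P[0<p(A)\le\varepsilon]\le\mathbb E[\gamma(S_\tau)-\gamma(S)].$$
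Applying Lemma 2 to each of the two convex pieces of $S$ gives
$$\gamma(S_\tau)\le\gamma((1+\eta)S)+6\tau\lambda.$$

Now $g\in S$ exactly when $\bar A+G\in\Omega$. Also $\bar A+G'=B+(\bar Av+g/(1+\eta))v^\top$, so $g\in(1+\eta)S$ exactly when $\bar A+G'\in\Omega$. The set $\Omega$ does not depend on $v$, and Lemma 3 yields
$$\mathbb E[\gamma((1+\eta)S)-\gamma(S)]=\mathbb P[\bar A+G'\in\Omega]-\mathbb P[\bar A+G\in\Omega]\le\sqrt2\,\tau\lambda.$$
Thus $\mathbb P[0<p\le\varepsilon]\le2(6+\sqrt2)\tau\lambda\le15\tau\lambda$, which is (4). Inequality (5) follows from (4), its dual, (2) and Theorem 1. ∎

## Appendix C: Proof of Theorem 3

Again take $\sigma=1$. For unit vectors $u,v$ and $s>0$, a Gaussian change of mean gives
$$\begin{aligned}\mathbb P[\rho(A)\le\varepsilon,\ u^\top Gv\ge s]&\le e^{-s^2}\,\mathbb E\big[1_{\{\rho(A)\le\varepsilon\}}e^{su^\top Gv}\big]\\&=e^{-s^2/2}\,\mathbb P[\rho(\bar A+suv^\top+G)\le\varepsilon]\\&\le60\sqrt d\,\varepsilon\,e^{-s^2/2}.\end{aligned}$$

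Choose $1/4$-nets of the two unit spheres, with at most $81^d$ pairs $(u,v)$ in total. Then $\|G\|\le2\max u^\top Gv$ over these pairs. Taking $s=4k\sqrt d$ gives, for integers $k\ge1$,
$$\mathbb P[\rho(A)\le\varepsilon,\ \|G\|\ge8k\sqrt d]\le60\sqrt d\,\varepsilon\,e^{-3k^2}.$$
For $k=0$, this inequality is (5).

If $\mathcal R(A)\ge t$ and $8k\sqrt d\le\|G\|<8(k+1)\sqrt d$, then $\rho(A)\le(k+1)(\|\bar A\|+8\sqrt d)/t$. Summing over $k$ and using $\sum_{k\ge0}(k+1)e^{-3k^2}<1.1$ proves the tail bound. Finally,
$$\mathbb E\ln\mathcal R\le\int_0^\infty\min(1,Me^{-s})\,ds=\ln M+1.\qquad∎$$

## Appendix D: Proof of Theorem 5

The map $W\mapsto W^\perp$ is a measure-preserving isometry. By (2) and Appendix A, it suffices to bound $\mathbb P[0<p(W)\le\varepsilon]$ for $\varepsilon=1/t<1$ and to add the dual bound. The expectations then follow by integration, as in Appendix C.

**Reduction to a slice.** Given $W$, choose a uniform unit vector $v\in W$. Put $H=W\cap v^\perp$, and let $Q$ be the closure of $P_{H^\perp}K$. This is a convex cone in the $(m+1)$-dimensional space $H^\perp$, and it depends only on $H$.

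Suppose $0<p(W)\le\varepsilon$. Some ray of $K$ makes an angle at most $\arcsin\varepsilon$ with $W$, so some unit $x\in W$ has $\operatorname{dist}(x,K)\le\varepsilon$. Projecting onto $H^\perp$ shows that $\langle v,x\rangle v$ is within $\varepsilon$ of $Q$.

Moreover, $v\notin Q$. Otherwise there would be $k_i\in K$ with $P_{H^\perp}k_i\to v$, and a limit point of $k_i/\|k_i\|$ would lie in $K\cap W$. By (7) and the symmetry $v\mapsto-v$,
$$\mathbb P[0<p(W)\le\varepsilon]\le4\,\mathbb P[v\in Q_\tau\setminus Q],\qquad\tau=2\sqrt n\,\varepsilon.\tag{8}$$

**Part (b).** Given $H$, the vector $v$ is uniform on the unit sphere of $H^\perp$. Let $r\sim\chi_{m+1}$ be independent, so that $rv$ is standard Gaussian in $H^\perp$. By Markov's inequality, $\mathbb P[r\le2\sqrt m]\ge1/2$.

Since $Q$ is a cone, Lemma 2 with both parameters equal to $s$ gives $\gamma(Q_s\setminus Q)\le3s$. This is trivially true also for $s>1$. Taking $s=2\sqrt m\,\tau$ yields $\mathbb P[v\in Q_\tau\setminus Q]\le12\sqrt m\,\tau$. The right side of (8) is therefore at most $96\sqrt{mn}\,\varepsilon$, and adding the dual bound proves (b).

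**Part (a).** Write $\sigma=\sin\theta$, and let $\theta(W)$ be the largest principal angle between $W$ and $W_0$. The ball is $\{\theta(W)\le\theta\}$.

Under Haar measure, the $\min(m,n)$ nontrivial principal angles have joint density proportional to [20]
$$\prod_i(\sin\theta_i)^{|m-n|}\prod_{i<j}\sin|\theta_i-\theta_j|\,\sin(\theta_i+\theta_j).$$
For $0\le\lambda\le1$ and $0\le a\le\pi$, we have $\sin(\lambda a)\ge\lambda\sin a$. Scaling all the angles by $\lambda$ shows that the ball of angular radius $\lambda\theta$ has at least $\lambda^{mn}$ times the measure of the ball of angular radius $\theta$. Hence our random $W$ satisfies
$$\mathbb P[\theta(W)\ge\theta-\alpha]\le mn\,\alpha/\theta\qquad(\alpha>0).\tag{9}$$

Next we find the law of $v$ given $H$. The quadratic form
$$q(x)=\sigma^2\|x\|^2-\operatorname{dist}(x,W_0)^2$$
has signature $(n,m)$, and $W$ lies in the ball exactly when $q\ge0$ on $W$. Almost surely, $q$ is positive definite on $H$. Its Schur complement
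$$q_H(u)=\min_{h\in H}q(u+h),\qquad u\in H^\perp,$$
then has signature $(1,m)$. So $\{q_H\ge0\}=L\cup(-L)$ for a closed pointed convex cone $L$ with nonempty interior. Given $H$, the vector $v$ is uniform among the unit vectors of this double cone.

Let $r$ be independent, with density $(m+1)r^m$ on $[0,1]$. Given $H$, the point $g=rv$ is uniform in $E\cup(-E)$, where $E$ is the intersection of $L$ with the unit ball.

For $s>0$, the part of $\partial Q_s$ inside $E$ lies on the boundary of the convex set $Q_s\cap E$. By monotonicity of surface area, its area is at most $|\partial E|$. The same holds for $-E$. Since $Q$ is a cone, the coarea formula gives
$$\mathbb P[v\in Q_\tau\setminus Q\mid H]\le\mathbb P[g\in Q_\tau\setminus Q\mid H]\le\tau\,\frac{|\partial E|}{|E|}.\tag{10}$$

It remains to average this ratio. Let $F_\delta$ be the event that $g$ is within $\delta$ of the boundary of the body $\pm E$ containing it. Then
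$$\frac{|\partial E|}{|E|}=\lim_{\delta\downarrow0}\delta^{-1}\,\mathbb P[F_\delta\mid H].$$
On $F_\delta$, either $r\ge1-\delta$, or $g$ is within $\delta$ of $\{q_H=0\}$. In the second case,
$$\theta(W)\ge\theta-\frac{\pi\delta}{2r}.$$
This is trivial if $r\le\delta$. If $r>\delta$, rotating $v$ by at most $\arcsin(\delta/r)$ produces a subspace whose largest angle is exactly $\theta$. That rotation moves each vector of $W$ by at most the same angle, which gives the inequality.

Now use (9), the independence of $r$, the bound $\mathbb E[1/r]\le2$ and Fatou's lemma:
$$\mathbb E\,\frac{|\partial E|}{|E|}\le m+1+\frac{\pi mn}\theta\le\frac{6mn}\sigma.$$
By (8) and (10), $\mathbb P[0<p\le\varepsilon]\le48mn\sqrt n\,\varepsilon/\sigma$. Adding the dual bound and using $48mn(\sqrt m+\sqrt n)\le17N^{5/2}$ proves (a). ∎
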